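\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{qst}{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Cov}{\mathrm{Cov}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Log-Hessian bounds along the heat flow: a variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brigati and Pedrotti bounded the log-Hessian of the heat flow started from a log-Lipschitz perturbation of a strongly log-concave measure, and deduced a Lipschitz estimate for a transport map from the Gaussian. We give a short calculus proof of their bound: we maximise a linear functional over $1$-Lipschitz functions, and compare the maximiser with its compositions with a translation and with a gradient step. No functional inequality, coupling or diffusion process is needed as an input. Changing one test function yields the optimal constants, both for the log-Hessian and for the transport map.
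\end{abstract}

\section{Introduction}

Let $d\ge1$ and $\alpha\in\R$. A function $V\colon\R^d\to\R\cup\{+\infty\}$ is called \emph{$\alpha$-convex} when $V-\frac\alpha2|\cdot|^2$ is convex; if $\alpha>0$, the density $\e^{-V}$ is called \emph{strongly log-concave}. We write $\gamma_t$ for the centred Gaussian density with covariance $tI_d$, we set $\gamma=\gamma_1$, and we identify densities with measures. The \emph{heat flow} started from a finite nonzero measure $\mu$ is $\mu_t=\mu*\gamma_t$. It solves
\begin{equation}\label{heat}
\partial_t\mu_t=\tfrac12\Delta\mu_t,\qquad t>0 .
\end{equation}

\subsection{Creation of log-concavity}

This note concerns the following problem, studied by Brigati and Pedrotti \cite{BP}.

\begin{qst}
For which $\mu$ is $-\nabla^2\log\mu_t$ bounded from below, and when does it become positive?
\end{qst}

Two cases were understood before their work.
\begin{itemize}
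\item Log-concavity of $\mu$ is inherited by every $\mu_t$ \cite{Pre,BL}.
\item For $\mu$ concentrated on a ball of radius $R$, log-concavity holds from time $R^2$ on \cite{LV,BGMZ}.
\end{itemize}
Thin tails alone give no such conclusion.

\begin{thm}[{\cite[Theorem 1.1]{BP}}]\label{thm:neg}
Given a non-decreasing $\Psi\colon\R_{\ge0}\to\R_{\ge0}$, one can write down a probability measure $\mu$ on $\R$, supported in $\R_{\ge0}$, with $\int\e^{\Psi}d\mu<\infty$ and $\inf_\R\{-(\log\mu_t)''\}=-\infty$ for every $t>0$.
\end{thm}

The main result of \cite{BP} is a positive answer for log-Lipschitz perturbations. Our purpose is to give a simpler proof of it.

\begin{thm}[{\cite[Theorem 1.3]{BP}}]\label{thm:main}
Let $\mu=\e^{-(V+H)}$ be integrable and nonzero, with $V\colon\R^d\to\R\cup\{+\infty\}$ $\alpha$-convex, $\alpha\in\R$, and $H\colon\R^d\to\R$ $L$-Lipschitz. If $t>0$ and $a:=\alpha+\frac1t>0$, then
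\begin{equation}\label{eq:main}
\frac1t\left[1-\frac1t\left(\frac La+\frac1{\sqrt a}\right)^2\right]I_d\preccurlyeq-\nabla^2\log\mu_t\preccurlyeq\frac1t\,I_d .
\end{equation}
Hence $\mu_t$ is strongly log-concave whenever $\alpha>0$ and $t\ge\big(\frac L\alpha+\frac1{\sqrt\alpha}\big)^2$.
\end{thm}

By a standard identity, \eqref{eq:main} is a bound on the covariance of a measure $\nu\propto\e^{-(U+H)}$ with $U$ $a$-convex. The proof in \cite{BP} compares $\nu$ with the normalisation of $\e^{-U}$, in three steps. The Brascamp--Lieb inequality \cite{BL} bounds the covariance of the latter measure. A theorem of Khudiakova, Maas and Pedrotti \cite{KMP}, proved by coupling two Langevin diffusions, bounds the $W_\infty$ distance between the two measures. A comparison lemma then transfers the covariance bound to $\nu$. A variant, also in \cite{BP}, replaces the second step by the logarithmic Sobolev and transport-entropy inequalities. Related estimates for wider classes of measures are proved in \cite{Ste25}, again from the Brascamp--Lieb inequality for an auxiliary measure, and in \cite{CCE}, through Hamilton--Jacobi equations.

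We work with $\nu$ alone, and show that the standard deviation $\sigma$ of $w\cdot x$ under $\nu$, for $|w|=1$, satisfies
\begin{equation}\label{eq:quad}
a\sigma^2\le1+L\sigma .
\end{equation}
This follows by adding two optimality conditions for an extremal Lipschitz function. Besides calculus, the proof uses only the Arzel\`a--Ascoli and Rademacher theorems and, for nonsmooth $V$, the Moreau envelope. The Brascamp--Lieb bound on the covariance comes out as the case $L=0$. Earlier work related to this argument is discussed in Remark~\ref{rem:credit}.

The same lemma also identifies the best constant. Let $\Phi$ be the standard normal distribution function, and for $a>0$ put
\begin{equation}\label{eq:Z}
Z(a)=\int_\R\e^{-as^2/2+L|s|}\,ds=2\sqrt{\frac{2\pi}a}\;\e^{\frac{L^2}{2a}}\,\Phi\Big(\frac L{\sqrt a}\Big),
\qquad v(a)=-\frac{2Z'(a)}{Z(a)} .
\end{equation}
Thus $v(a)$ is the variance of the probability density proportional to $\e^{-as^2/2+L|s|}$.

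\begin{thm}\label{thm:sharp}
In \eqref{eq:main}, the quantity $\big(\frac La+\frac1{\sqrt a}\big)^2$ can be lowered to $v(a)$. For $\alpha>0$, the resulting lower bound is attained at the origin, in the first coordinate direction, by the probability density $\mu_*\propto\e^{-\alpha|x|^2/2+L|x_1|}$.
\end{thm}

\subsection{Consequences for Lipschitz transport maps}

Caffarelli's theorem \cite{Caf} exhibits every strongly log-concave probability measure as a Lipschitz image of $\gamma$. Kim and Milman \cite{KM} built another such map from the heat flow; see also \cite{MS}. Log-Lipschitz perturbations were treated by Fathi, Mikulincer and Shenfeld \cite{FMS} under a bound on $\nabla^3V$, which \cite{BP} removed. Recently, Gw\'o\'zd\'z \cite{Gwo} obtained dimension-free estimates for the Brenier map onto such measures.

\begin{thm}\label{thm:transport}
Let $\mu$ be as in Theorem~\ref{thm:main}, with total mass one and $\alpha>0$.
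\begin{enumerate}
\item[(i)] {\rm(\cite[Theorem 1.4]{BP})} The heat flow yields a map $T\colon\R^d\to\R^d$ with $T\#\gamma=\mu$ and Lipschitz constant at most $\frac1{\sqrt\alpha}\exp\big(\frac{L^2}{2\alpha}+\frac{2L}{\sqrt\alpha}\big)$.
\item[(ii)] This constant can be lowered to $\frac2{\sqrt\alpha}\,\Phi\big(\frac L{\sqrt\alpha}\big)\exp\big(\frac{L^2}{2\alpha}\big)$. No map pushing $\gamma$ forward to $\mu_*$ has a smaller one.
\end{enumerate}
\end{thm}

The example $\mu_*$ was used in \cite{FMS} to show that growth of order $\e^{L^2/2}$ is unavoidable when $\alpha=1$. To our knowledge, the upper bounds in Theorems~\ref{thm:sharp} and~\ref{thm:transport}(ii) are new.

\subsection{Structure of the paper}

Section~\ref{sec2} contains the whole proof of Theorem~\ref{thm:main}. It is followed by Subsection~\ref{sec21}, on the optimal constant, which is not needed for any of the statements of \cite{BP}. Section~\ref{sec3} derives the transport estimates, and Section~\ref{sec4} gives a brief proof of Theorem~\ref{thm:neg}.

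\section{An extremal Lipschitz function: proof of Theorem \ref{thm:main}}\label{sec2}

For $z\in\R^d$ and $t>0$, let $\mu_{z,t}$ be the probability measure proportional to $\e^{-|x-z|^2/2t}\mu(dx)$. Differentiating twice under the integral sign gives the well-known identity (see, e.g., \cite{BGMZ})
\begin{equation}\label{eq:cov}
-\nabla^2\log\mu_t(z)=\frac1t\Big(I_d-\frac1t\,\Cov_{\mu_{z,t}}\Big).
\end{equation}
We bound the covariance with the next lemma. Gradients of Lipschitz functions are understood almost everywhere.

\begin{lem}\label{lem:key}
Let $\nu\propto\e^{-(U+H)}$ be a probability density, where $U\colon\R^d\to\R\cup\{+\infty\}$ is $a$-convex, $a>0$, and $H$ is $L$-Lipschitz. If $f$ is $1$-Lipschitz, $g$ is Lipschitz and $\bar g=\int g\,d\nu$, then
\begin{equation}\label{eq:key}
a\int f\,(g-\bar g)\,d\nu\le\int\big(|\nabla g|+L|g-\bar g|\big)\,d\nu .
\end{equation}
\end{lem}

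\begin{proof}
Suppose first that $U\in C^1(\R^d)$ and that $\nabla U$ is $M$-Lipschitz for some $M$. We may take $\bar g=0$. The function $\rho=g\nu$ is locally Lipschitz, has integral zero, and both $\rho$ and $\nabla\rho$ have Gaussian decay. Set
\[
K=\sup\Big\{\int f\rho\,dx\;:\;f\text{ is $1$-Lipschitz}\Big\}.
\]
Adding a constant to $f$ does not change the integral, so we can impose $f(0)=0$. By Arzel\`a--Ascoli and dominated convergence, the supremum is attained. From now on $f$ is a maximiser, which we perturb in two ways.

\emph{Translation.} Translates of $f$ are $1$-Lipschitz, so $\phi(y)=\int f(x+y)\rho(x)\,dx$ is maximal at $y=0$. We have $\nabla\phi(y)=\int\nabla f(x)\,\rho(x-y)\,dx$, and this is $C^1$ because $\nabla f\in L^\infty$ and $\rho\in W^{1,1}$. Therefore
\begin{equation}\label{eq:one}
0\le-\Delta\phi(0)=\int\nabla f\cdot\nabla\rho\,dx .
\end{equation}

\emph{Gradient step.} For $h>0$, the inequality $(\nabla U(x)-\nabla U(y))\cdot(x-y)\ge a|x-y|^2$ shows that $x\mapsto x-h\nabla U(x)$ is Lipschitz with constant $\sqrt{1-2ah+M^2h^2}=1-ah+O(h^2)$. By the definition of $K$,
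\[
\int f\big(x-h\nabla U(x)\big)\,\rho(x)\,dx\le\big(1-ah+O(h^2)\big)K .
\]
Subtract $\int f\rho\,dx=K$, divide by $h$ and let $h\downarrow0$. The difference quotients of $f$ are bounded by $|\nabla U|$, so dominated convergence gives
\begin{equation}\label{eq:two}
aK\le\int\nabla f\cdot\nabla U\,\rho\,dx .
\end{equation}

Now add \eqref{eq:one} and \eqref{eq:two}. Since $\nabla\rho+\rho\nabla U=(\nabla g-g\nabla H)\,\nu$, the terms containing $\nabla U$ cancel, and
\[
aK\le\int\nabla f\cdot(\nabla g-g\nabla H)\,d\nu\le\int\big(|\nabla g|+L|g|\big)\,d\nu .
\]
This proves \eqref{eq:key} for every $1$-Lipschitz function.

For general $U$, write $U=\frac a2|\cdot|^2+W$ and replace the convex function $W$ by its Moreau envelopes $W_k(x)=\inf_y\{W(y)+k|x-y|^2\}$, $k\ge1$. These are convex, have Lipschitz gradients, and increase to the lower semicontinuous hull of $W$ \cite[Chapter 12]{BC}. The hull equals $W$ outside the boundary of the convex set $\{W<\infty\}$, hence almost everywhere. The densities $\e^{-a|x|^2/2-W_k-H}$ are dominated by the first one, which has Gaussian decay. So \eqref{eq:key} passes to the limit by dominated convergence.
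\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The measure $\nu=\mu_{z,t}$ has the form required in Lemma~\ref{lem:key}, with $U(x)=V(x)+|x-z|^2/2t$. Fix a unit vector $w$, take $f(x)=g(x)=w\cdot x$, and let $\sigma^2=w\cdot\Cov_\nu\,w$. By \eqref{eq:key} and Cauchy--Schwarz, $a\sigma^2\le1+L\sigma$. Hence
\[
\sigma\le\frac{L+\sqrt{L^2+4a}}{2a}\le\frac La+\frac1{\sqrt a}.
\]
Together with \eqref{eq:cov} and $\Cov_\nu\succcurlyeq0$, this is \eqref{eq:main}. The last assertion holds because $\frac La+\frac1{\sqrt a}<\frac L\alpha+\frac1{\sqrt\alpha}$ when $\alpha>0$.
\end{proof}

\begin{remark}\label{rem:credit}
For $H=0$, inequality \eqref{eq:key} is known. It is a form of the asymmetric Brascamp--Lieb inequality, due to Menz and Otto \cite{MO} on the line and to Carlen, Cordero-Erausquin and Lieb \cite{CCL} on $\R^d$. Applying that inequality to $(g-\bar g)\e^{-H}$ would give the general case. The proof in \cite{CCL} solves a Poisson equation and estimates the gradient of the solution in $L^p$; that paper also reports a semigroup proof by Bakry and Ledoux. The dual statement is a Stein factor bound, see \cite{MG} and \cite[Proposition 1]{CLT}. Our two perturbations are the noise and the drift of one Euler step of the Langevin dynamics behind these works and \cite{KMP}, and the maximiser is a Kantorovich potential, as in Klartag's needle decomposition \cite{Kla}. What we add is that, at a maximiser, one infinitesimal step is enough, and that the resulting inequality bounds the variance in terms of itself, as in \eqref{eq:quad}.
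\end{remark}

\subsection{The optimal constant}\label{sec21}

Following the usual recipe of Stein's method, we now let $g$ solve the Stein equation of the conjectured extremal measure.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By \eqref{eq:cov}, it suffices to show that $\Cov_\nu\preccurlyeq v(a)I_d$ for $\nu$ as in Lemma~\ref{lem:key}. After a dilation, which replaces $L$ by $L/\sqrt a$, we may assume $a=1$. The Mills ratio $R(u)=\int_0^\infty\e^{-ur-r^2/2}\,dr$ is positive, decreasing and convex, and satisfies $R'(u)=uR(u)-1$. Let $\psi$ be the odd function with
\[
\psi(s)=s+L-L\,\frac{R(s-L)}{R(-L)},\qquad s\ge0 .
\]
Then $\psi(0)=0$, $\psi\in C^1(\R)$, and $1\le\psi'\le\psi'(0)$. The equation for $R$ gives
\begin{equation}\label{eq:stein}
\psi'(s)+L|\psi(s)|-s\psi(s)=\kappa-s^2,\qquad \kappa=1+L^2+\frac L{R(-L)},
\end{equation}
for $s\ge0$, and hence for all $s$ by parity. The left-hand side is $(\psi p)'/p$ with $p(s)=\e^{-s^2/2+L|s|}$. Integrating \eqref{eq:stein} against $p$ thus shows that $\kappa=v(1)$.

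Let $X\sim\nu$ and $|w|=1$. By the intermediate value theorem, there is $c\in\R$ such that $Y=w\cdot X-c$ satisfies $\E\,\psi(Y)=0$. Lemma~\ref{lem:key}, with $f(x)=w\cdot x-c$ and $g=\psi\circ f$, yields
\[
0\le\E\big[\psi'(Y)+L|\psi(Y)|-Y\psi(Y)\big]=v(1)-\E\,Y^2 .
\]
Therefore $w\cdot\Cov_\nu\,w\le\E\,Y^2\le v(1)$.

For $\mu=\mu_*$, the first marginal of $\mu_{0,t}$ is proportional to $\e^{-as^2/2+L|s|}$, so its variance is exactly $v(a)$. This gives the case of equality, and also $v(a)\le\big(\frac La+\frac1{\sqrt a}\big)^2$ by Theorem~\ref{thm:main}.
\end{proof}

\section{Transport along the heat flow: proof of Theorem \ref{thm:transport}}\label{sec3}

\paragraph{Construction of the map.}
The next lemma is the construction of \cite{KM,MS}, up to a dilation and a change of time. We include the proof for completeness.

\begin{lem}\label{lem:flow}
Let $\mu$ be a probability measure, $\alpha>0$, and $\theta\colon(\alpha,\infty)\to(0,\infty)$ a continuous function with $\Cov_{\mu_{z,t}}\preccurlyeq\theta(\alpha+\frac1t)I_d$ for all $z\in\R^d$ and $t>0$. If
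\[
\Lambda_n=\frac1{\sqrt n}\exp\left(\frac12\int_{\alpha+1/n}^{\alpha+n}\theta(a)\,da\right)
\]
has a finite limit $\Lambda$ as $n\to\infty$, then $T\#\gamma=\mu$ for some $\Lambda$-Lipschitz map $T$.
\end{lem}

\begin{proof}
Equation \eqref{heat} reads $\partial_t\mu_t+\nabla\cdot(\mu_tb_t)=0$, with the smooth field $b_t=-\frac12\nabla\log\mu_t$. By \eqref{eq:cov},
\[
\Big(\frac1{2t}-\frac{\theta(\alpha+1/t)}{2t^2}\Big)I_d\preccurlyeq\nabla b_t\preccurlyeq\frac1{2t}I_d .
\]
So $b_t$ is globally Lipschitz, locally uniformly in $t>0$. Its flow $S_n$, run backwards from time $n$ to time $1/n$, is then a diffeomorphism, and $S_n\#\mu_n=\mu_{1/n}$ by Liouville's formula. The lower bound on $\nabla b_t$ and Gr\"onwall's lemma give
\[
\mathrm{Lip}(S_n)\le\exp\int_{1/n}^n\Big(\frac{\theta(\alpha+1/t)}{2t^2}-\frac1{2t}\Big)dt=\frac{\Lambda_n}{\sqrt n}.
\]
Let $X\sim\mu$ and $G\sim\gamma$ be independent. The map $T_n(x)=S_n(\sqrt n\,x)$ is $\Lambda_n$-Lipschitz, and it sends the law of $G+X/\sqrt n$ to that of $X+G/\sqrt n$. Some fixed ball $B$ has mass greater than $\frac12$ for all these laws, so $T_n(B)$ meets $B$, and $T_n(0)$ is bounded. By Arzel\`a--Ascoli, a subsequence of $(T_n)$ converges locally uniformly to a $\Lambda$-Lipschitz map $T$. Along it, $T_n(G+X/\sqrt n)\to T(G)$ almost surely, whence $T(G)\sim\mu$.
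\end{proof}

\paragraph{The constants.}
It remains to integrate the covariance bounds of Section~\ref{sec2}.

\begin{proof}[Proof of Theorem \ref{thm:transport}]
For (i), take $\theta(a)=a^{-1}+2La^{-3/2}+L^2a^{-2}$. Then
\[
\Lambda_n=\sqrt{\frac{\alpha+n}{\alpha n+1}}\;\exp\int_{\alpha+1/n}^{\alpha+n}\Big(\frac L{a^{3/2}}+\frac{L^2}{2a^2}\Big)da\longrightarrow\frac1{\sqrt\alpha}\exp\Big(\frac{2L}{\sqrt\alpha}+\frac{L^2}{2\alpha}\Big).
\]
For (ii), take $\theta=v=-2(\log Z)'$. By \eqref{eq:Z},
\[
\Lambda_n=\frac{Z(\alpha+1/n)}{\sqrt n\,Z(\alpha+n)}\longrightarrow\frac{Z(\alpha)}{\sqrt{2\pi}}=\frac2{\sqrt\alpha}\,\Phi\Big(\frac L{\sqrt\alpha}\Big)\,\e^{\frac{L^2}{2\alpha}} .
\]

For optimality we use the Gaussian isoperimetric inequality \cite{Bor}: the $r$-neighbourhood of a set of $\gamma$-measure $\frac12$ has $\gamma$-measure at least $\Phi(r)$. Let $T$ be $\Lambda$-Lipschitz with $T\#\gamma=\mu_*$, and apply this to the set $T^{-1}(\{x_1\le0\})$. We get $\mu_*(\{0<x_1\le\Lambda r\})\ge\Phi(r)-\frac12$. Dividing by $r$ and letting $r\downarrow0$ gives $\Lambda/Z(\alpha)\ge1/\sqrt{2\pi}$.
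\end{proof}

\section{Gaps in the support: proof of Theorem \ref{thm:neg}}\label{sec4}

As in \cite{BP}, we use atoms separated by growing gaps. We place the mean of $\mu_{z,t}$ in a gap, where \cite{BP} places a median.

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Let $\mu\propto\sum_{i\ge0}2^{-i}\e^{-\Psi(i^2)}\delta_{i^2}$, so that $\int\e^\Psi d\mu<\infty$. Fix $t>0$. The mean $m(z)$ of $\mu_{z,t}$ is continuous in $z$. It tends to $+\infty$ as $z\to+\infty$, because $\mu_{z,t}([0,i^2))/\mu_{z,t}(\{i^2\})\to0$ for each $i$. Thus, for every large $i$, there is $z$ for which $m(z)$ is the midpoint of $[i^2,(i+1)^2]$. All atoms are then at distance at least $i$ from $m(z)$, so $\mu_{z,t}$ has variance at least $i^2$. The claim follows from \eqref{eq:cov}.
\end{proof}

\end{document}
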